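\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{\it Remark\/}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sym}{\operatorname{sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\CF}{\mathcal F}
\newcommand{\CT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{Optimal bounds on the volume fraction of 2-phase planar elastic bodies, and when they characterize the (stress, strain) pairs of composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume fraction in a planar body made of two isotropic elastic materials is bounded from one boundary measurement, using all six minors of the displacement gradient and the stress. The bounds contain those of Milton and Nguyen and are strictly stronger. No better bounds follow from the averages of the fields and their minors when the shape of the body is unspecified. For composites, the bounds are shown to characterize the possible (average stress, average strain) pairs if and only if the moduli satisfy an explicit condition. For all other moduli, including those of well-ordered phases, some pairs satisfy every quadratic translation bound for the given loading and yet cannot be approached by any microstructure.
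\end{abstract}

\section{Introduction}

How much of each material does a two-phase body contain, if one may only load it once and record the traction and displacement on its surface? Size estimates from such data go back to Kang, Seo and Sheen \cite{KSS}, Ikehata \cite{Ik}, and Alessandrini, Morassi and Rosset \cite{AMR}. Fully explicit bounds were found for conductivity by Kang, Kim and Milton \cite{KKM}, who imported the translation method of Murat, Tartar, Lurie and Cherkaev from the theory of composites (see \cite{Al,Mi}). Milton and Nguyen \cite{MN} treated plane elasticity, and introduced the method of splitting for the purpose. Their bounds use the average fields and three quadratic null-Lagrangians: the energy, $\det\sigma$ and $\det\nabla u$. They pointed out that further null-Lagrangians exist, but left them unused. Later work dealt with three-dimensional conductivity \cite{KM}, shallow shells \cite{KMW}, complex conductivity \cite{TM1}, and phases with equal shear moduli \cite{TM2}. We know of no improvement of \cite{MN} in its own setting.

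In Section \ref{s3} we bring in the three remaining minors. This gives an explicit family of bounds, of which those in \cite{MN} are special cases (Theorem \ref{bounds}). In Section \ref{s4} we show that any averages and volume fraction allowed by the family are a limit of those of actual bodies (Theorem \ref{bodies}). So the bounds are optimal for these data.

The bounds also restrict the (average stress, average strain) pairs of composites with a given volume fraction, and Milton and Nguyen asked whether their bounds describe this set completely. The corresponding set for conductivity was found by Raitum and Tartar (see \cite[Section 22.4]{Mi}). In elasticity the optimal energy bounds are known \cite{AK}, but complete descriptions have required a void or rigid phase: see Milton, Serkov and Movchan \cite{MSM}, Milton and Camar-Eddine \cite{MC}, and Bogdan \cite{Bo}. The related problem of the moduli of isotropic composites was studied by Cherkaev and Gibiansky \cite{CG}, with translations that couple stresses and strains. For unrestricted volume fractions Gibiansky \cite{Gi} has recently solved that problem for badly ordered phases, leaving attainability open for well-ordered ones.

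We find that the bounds of \cite{MN} are never complete when both moduli differ between the phases, and we determine exactly when the new ones are. Label the phases so that $\kappa_1>\kappa_2$, and put
\begin{equation}
\alpha_i=\frac1{2\kappa_i},\quad \beta_i=\frac1{2\mu_i},\quad \beta_*=\min\{\beta_1,\beta_2\},\quad
\delta_\alpha=\alpha_2-\alpha_1,\quad \delta_\beta=|\beta_1-\beta_2|.
\end{equation}
At any volume fraction, the new bounds give the whole set of pairs if and only if
\begin{equation}\label{cond}
\mu_1<\mu_2\quad\text{and}\quad(\delta_\alpha-\delta_\beta)(\alpha_1+\beta_*)\ge\delta_\beta(3\delta_\alpha+\delta_\beta).
\end{equation}
Section \ref{s5} gives an attainability criterion valid for all moduli. The sufficiency of \eqref{cond} is proved in Section \ref{s6}, where the coaxial pairs are also characterized for all badly ordered phases ($\mu_1<\mu_2$). Its necessity is proved in Section \ref{s7}, by a rigidity argument that applies to every microstructure, laminated or not. When \eqref{cond} fails we do not determine the set of pairs, but we show that quadratic translations for the given loading cannot do so.

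\section{Preliminaries}\label{s2}

The body fills a bounded, simply connected region $\Omega\subset\R^2$ with smooth boundary. Phase $i$ has indicator function $\chi_i$, volume fraction $f_i\in(0,1)$, and positive bulk and shear moduli $\kappa_i,\mu_i$. Throughout, $\kappa_1>\kappa_2$ and $\mu_1\ne\mu_2$. With $(\nabla u)_{jk}=\partial_ku_j$, the equations are
\begin{equation}
\nabla\cdot\sigma=0,\qquad\varepsilon=\sym\nabla u,\qquad
\varepsilon=S_i\sigma=\beta_i\sigma+\tfrac12(\alpha_i-\beta_i)(\Tr\sigma)I\ \text{ in phase }i.
\end{equation}
The matrix $H=\adj\sigma=(\Tr\sigma)I-\sigma$ is the Hessian of the Airy function. Thus $H=\nabla w$ for a vector field $w$, whose tangential derivative on $\partial\Omega$ is the traction rotated by $90^\circ$.

We identify $\R^2$ with $\mathbb C$ and write $[g,h]$ for the real matrix of the map $x\mapsto gx+h\bar x$. This matrix is symmetric when $g$ is real, and
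\begin{equation}
\Tr[g,h]=2\Re g,\qquad\det[g,h]=|g|^2-|h|^2,\qquad[g,h][g',h']=[gg'+h\bar h',\,gh'+h\bar g'].
\end{equation}
Write $\nabla u=[e+i\omega,d]$ and $H=[p,q]$, with $e,\omega,p$ real. Then $\varepsilon=[e,d]$, $\sigma=[p,-q]$, and the constitutive law of phase $i$ reads
\begin{equation}\label{law}
e=\alpha_ip,\qquad d=-\beta_iq.
\end{equation}
Stack $\nabla u$ and $H$ into a $4\times2$ matrix $F=(\nabla u,H)$, the gradient of $(u,w)$. Let $\CF$ be the space of such matrices with $H$ symmetric, and let $L_i\subset\CF$ be the subspace \eqref{law}. Pure rotations lie in both $L_1$ and $L_2$. Up to signs, the six $2\times2$ minors of $F$ are the entries of
\begin{equation}
M(F)=\big(\det\nabla u,\ \det\sigma,\ (\nabla u)\sigma\big)\in\R^6,\qquad
(\nabla u)\sigma=[(e+i\omega)p-d\bar q,\ dp-(e+i\omega)q].
\end{equation}
Our data are the volume averages $\av F$ and $\av{M(F)}$. The first is the average of a gradient, so it is known from the boundary measurement. So is the second, because
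\[
\int_\Omega\det\nabla u=\oint u_1\,du_2,\qquad\int_\Omega\det\sigma=\oint w_1\,dw_2,\qquad
\int_\Omega(\nabla u)\sigma=\int_{\partial\Omega}u(\sigma n)^T.
\]

As in \cite{MN}, the averages $\sigma_0=\av\sigma$ and $\varepsilon_0=\av\varepsilon$ determine $m_i=\av{\chi_i\sigma}$:
\begin{equation}
m_1=(S_1-S_2)^{-1}(\varepsilon_0-S_2\sigma_0),\qquad m_2=\sigma_0-m_1.
\end{equation}
The average $\bar F_i\in L_i$ of $F$ over phase $i$ has stress $m_i/f_i$. Given $f_1$, the data therefore determine $\bar F_1$ and $\bar F_2$ up to one number, the difference $\rho$ of their rotations $\omega$. We call $J=J(\rho)=\bar F_1-\bar F_2$ the \emph{jump}. Its stress and strain are
\begin{equation}
\Delta\sigma=\frac{m_1}{f_1}-\frac{m_2}{f_2},\qquad\Delta\varepsilon=\frac{S_1m_1}{f_1}-\frac{S_2m_2}{f_2}.
\end{equation}
For fixed $f_1$ the map $(\sigma_0,\varepsilon_0)\mapsto(\Delta\sigma,\Delta\varepsilon)$ is a linear bijection.

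In a periodic composite, averages are taken over the unit square. There $F-\av F$ is the gradient of a periodic map, so $\av{M(F)}=M(\av F)$. Let $W_f$ be the set of pairs $(C_*\varepsilon_0,\varepsilon_0)$, with $C_*$ in the closure of the set of effective tensors of periodic composites with $f_1=f$. Call a matrix in $\CF$ \emph{realizable with fraction $f$} if its (stress, strain) pair is in $W_f$; for $f=1$ and $f=0$ this means that it is in $L_1$ and $L_2$. We use the standard stability of the G-closure under lamination \cite[Chapter 2]{Al}, \cite[Chapter 9]{Mi} in this form: if $F',F''$ are realizable with fractions $f',f''$ and $F'-F''$ has rank at most one, then $tF'+(1-t)F''$ is realizable with fraction $tf'+(1-t)f''$ for $0\le t\le1$.

\section{Bounds obtained using the null-Lagrangian $\det(\nabla u+AH)$}\label{s3}

Fix $\ell\in[-\beta_*,\alpha_1]$, so that $a_i=\alpha_i-\ell$ and $b_i=\beta_i+\ell$ are nonnegative. The translated energy of \cite{MN} is
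\begin{equation}\label{E}
E(F)=\tfrac12\sigma\cdot\varepsilon-\ell\det\sigma,
\end{equation}
and on $L_i$ it equals $E_i(\sigma)=a_ip^2+b_i|q|^2$. Next choose $s\in\R$, $z\in\mathbb C$ and a number $K$ with
\begin{equation}\label{K}
K\ge\max\{K_1,K_2\},\qquad K_i=b_i+\frac{s^2}{b_i}+\frac{|z|^2}{a_i}.
\end{equation}
We require $s=0$ if $\ell=-\beta_*$ and $z=0$ if $\ell=\alpha_1$, and we read $0/0$ as $0$. Such parameters $(\ell,s,z,K)$ will be called \emph{admissible}. They have $K>0$, since $b_1\neq b_2$. Define
\begin{equation}\label{T}
T(F)=\det(\nabla u+AH)+KE(F),\qquad A=[is-\ell,z].
\end{equation}
This is a linear combination of the minors, because $\sigma\cdot\varepsilon=\Tr((\nabla u)\sigma)$ and
\begin{equation}\label{expand}
\det(\nabla u+AH)=\det\nabla u+\Tr\big((\adj A)(\nabla u)\sigma\big)+\det A\det\sigma.
\end{equation}
Hence $\av{T(F)}$ is known. We also regard $T$ as a vector in $\R^6$, writing $T(F)=T\cdot M(F)$.

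Put $\tilde\omega=\omega+sp+\Im(z\bar q)$. On $L_i$ we have
\[
\nabla u+AH=\big[a_ip+\Re(z\bar q)+i\tilde\omega,\ (is-b_i)q+zp\big],
\]
and so $T(F)=\tilde\omega^2+Q_i(\sigma)$ there, where
\begin{equation}\label{Q}
Q_i(\sigma)=\big(a_ip+\Re(z\bar q)\big)^2+KE_i(\sigma)-|(is-b_i)q+zp|^2.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|(is-b_i)q+zp|^2\le K_iE_i(\sigma).
\end{equation}
Thus the quadratic form $Q_i$ is nonnegative, and hence convex. Splitting the body into its phases and applying Jensen's inequality, we get $\av{\chi_iQ_i(\sigma)}\ge Q_i(m_i)/f_i$ and $\av{\tilde\omega^2}\ge\av{\tilde\omega}^2$. Therefore
\begin{equation}\label{main}
\av{T(F)}-\av{\tilde\omega}^2\ \ge\ \frac{Q_1(m_1)}{f_1}+\frac{Q_2(m_2)}{f_2}.
\end{equation}
Dividing by $K$ and letting $K\to\infty$ gives the limiting case
\begin{equation}\label{limit}
\av{E(F)}\ \ge\ \frac{E_1(m_1)}{f_1}+\frac{E_2(m_2)}{f_2}.
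\end{equation}

These bounds can be rewritten in terms of
\[
D(\rho)=\av{M(F)}-f_1M(\bar F_1)-f_2M(\bar F_2).
\]
The left side of \eqref{main} minus the right side equals $T\cdot D(\rho)+f_1f_2\,\tilde\omega(J)^2$, and $\tilde\omega(J)$ is $\rho$ plus a known number. So \eqref{main} says that $\max_\rho T\cdot D(\rho)\ge0$. Likewise \eqref{limit} says that $E\cdot D\ge0$, this quantity being independent of $\rho$. In a composite $D(\rho)=-f_1f_2M(J(\rho))$, and \eqref{main} becomes $\min_\rho T(J(\rho))\le0$, that is,
\begin{equation}\label{pair}
\det\big(\Delta\varepsilon+\sym(A\adj\Delta\sigma)\big)+K\big(\tfrac12\Delta\sigma\cdot\Delta\varepsilon-\ell\det\Delta\sigma\big)\le0.
\end{equation}
This inequality survives passage to a limit, so we have the following result.

\begin{theorem}\label{bounds}
For all admissible $(\ell,s,z,K)$, the volume fraction of the body satisfies \eqref{main}, and every pair in $W_{f_1}$ satisfies \eqref{pair}.
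\end{theorem}

Everything in \eqref{main} is known except $f_1=1-f_2$. The right side is convex in $f_1$, so the bounds confine $f_1$ to an interval. We write $P_f$ for the set of pairs that satisfy all the inequalities \eqref{pair} with $f_1=f$. Thus $W_f\subset P_f$.

The bounds of \cite{MN} have $s=z=0$. Their Theorem 3.1 comes from \eqref{limit}, and their Theorem 5.1 from \eqref{main} with $K=\max b_i$ and $\ell=-\beta_*$ or $\ell=\alpha_1$. To see that the new parameters matter, take $\Delta\sigma=[0,-1]$ and $\Delta\varepsilon=[1,\alpha_1+i]$. For $s=0$ and real $z$ the left side of \eqref{pair} is
\[
2z+z^2-a_1^2-Ka_1.
\]
It is never positive when $z=0$. With $z=1$ and $K=\max K_i$ it tends to $2$ as $\ell\uparrow\alpha_1$. So for all our moduli and every volume fraction, the bounds of \cite{MN} admit pairs that Theorem \ref{bounds} excludes.

\section{The optimality of \eqref{main} for bodies}\label{s4}

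Let $\CT\subset\R^6$ be the cone of all combinations of minors that are nonnegative on $L_1\cup L_2$. We first check that none of them has been overlooked.

\begin{lemma}\label{cone}
The cone $\CT$ consists of the nonnegative multiples of the forms \eqref{E} and \eqref{T} with admissible parameters.
\end{lemma}

{\it Proof:} These forms lie in $\CT$ by Section \ref{s3}. Conversely, let $T\in\CT$. Evaluating it on a pure rotation shows that the coefficient of $\det\nabla u$ is nonnegative.

Suppose this coefficient is zero. Then $T$ is affine in $\omega$ on $L_i$, so it cannot depend on $\omega$. Hence $T=\frac12t_1\sigma\cdot\varepsilon+t_2\det\sigma$, which on $L_i$ equals $(t_1\alpha_i+t_2)p^2+(t_1\beta_i-t_2)|q|^2$. It follows that $T=0$, or that $t_1>0$ and $\ell=-t_2/t_1\in[-\beta_*,\alpha_1]$.

Otherwise scale the coefficient to $1$. By \eqref{expand}, $T=\det(\nabla u+A'H)-t\det\sigma$ for some $A'=[\tau,z]$ and $t\in\R$. Evaluate $T$ on $L_i$ with $p=0$, $|q|=1$, $\Re(z\bar q)=0$, and with $\omega$ chosen to make $\nabla u+A'H$ symmetric. This gives $t\ge|\tau-\beta_i|^2$ for $i=1,2$, so $t=K^2/4$ with $K>0$. Define $\ell$ and $s$ by $A'-\frac K2I=[is-\ell,z]$. Then $T$ takes the form \eqref{T}, the forms \eqref{Q} are nonnegative, and $t\ge|\tau-\beta_i|^2$ becomes
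\[
b_i^2+s^2\le Kb_i.
\]
So $0\le b_i\le K$, and $s=0$ if $b_i=0$. Taking $q=0$ in \eqref{Q} gives $a_i(a_i+K)\ge|z|^2$. Since $a_i+K\ge a_i+b_i=\alpha_i+\beta_i>0$, we get $a_i\ge0$, and $z=0$ if $a_i=0$. If $z=0$ we already have $K\ge K_i$. If $z\ne0$, the choice $p=|z|^2/a_i$, $q=-(1+is/b_i)z$ gives $Q_i=(K-K_i)K_i|z|^2$, so again $K\ge K_i$.
\qed

\medskip
Let $\CC$ be the convex cone generated by $M(L_1\cup L_2)$, so that $\CT$ is its dual. The form $T_0$ given by \eqref{T} with $\ell=s=z=0$ and $K>\max\beta_i$ is positive definite on each $L_i$. Hence $\CC$ is closed, and is in turn the dual of $\CT$. By Lemma \ref{cone} no nonzero member of $\CT$ vanishes on $L_1\cup L_2$. So $\CT$ contains no line and has a compact convex base $\CT_1$.

The function $T\cdot D(\rho)$ is linear in $T\in\CT_1$ and concave in $\rho$, and $T_0\cdot D(\rho)\to-\infty$ as $|\rho|\to\infty$. The minimax theorem therefore gives
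\begin{equation}\label{minimax}
v:=\max_\rho\min_{T\in\CT_1}T\cdot D(\rho)=\min_{T\in\CT_1}\max_\rho T\cdot D(\rho).
\end{equation}
By Lemma \ref{cone} and the right side, all the bounds \eqref{main} hold exactly when $v\ge0$. By the left side, this happens exactly when
\begin{equation}\label{primal}
D(\rho)\in\CC\quad\text{for some }\rho.
\end{equation}

\begin{theorem}\label{bodies}
Prescribe any values of $\av F\in\CF$, $\av{M(F)}\in\R^6$ and $f_1\in(0,1)$ that satisfy \eqref{main} for all admissible parameters. Then there is a sequence of smooth, simply connected, two-phase bodies in equilibrium whose data and volume fractions converge to these values.
\end{theorem}

{\it Proof:} By \eqref{primal}, $D(\rho)=\sum_{i=1}^2\sum_{k=1}^nM(F_i^k)$ with $F_i^k\in L_i$. Give each of the matrices
\begin{equation}\label{distribution}
\bar F_i\pm\sqrt{n/f_i}\,F_i^k\in L_i
\end{equation}
the weight $f_i/(2n)$. This distribution has the prescribed averages of $F$ and $M(F)$.

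Take a row of disjoint closed discs, one for each matrix, with the weights as their areas, and fill each with the corresponding phase. Choose smooth $u^0,\phi^0$ on $\R^2$ such that $(\nabla u^0,\nabla^2\phi^0)$ equals the assigned matrix on each disc. Put $\varepsilon^0=\sym\nabla u^0$ and $\sigma^0=\adj\nabla^2\phi^0$; the latter is divergence free. Join consecutive discs by segments, and let $\Omega$ be a thin, smooth, simply connected neighbourhood of this chain. Fill the part $\Omega'$ outside the discs with phase 1.

Solve the equilibrium problem with $u=u^0$ on $\partial\Omega$. If $S$ is the local compliance, then $\sigma^0=S^{-1}\varepsilon^0$ on the discs. Both $\sigma$ and $\sigma^0$ are orthogonal to $\varepsilon-\varepsilon^0$, so
\[
\int_\Omega(\varepsilon-\varepsilon^0)\cdot S^{-1}(\varepsilon-\varepsilon^0)
=\int_{\Omega'}(\sigma^0-S^{-1}\varepsilon^0)\cdot(\varepsilon-\varepsilon^0)\le C|\Omega'|^{1/2}\|\varepsilon-\varepsilon^0\|_{L^2},
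\]
with $C$ independent of $\Omega$. For functions vanishing on the boundary, Korn's inequality $\|\nabla(u-u^0)\|^2_{L^2}\le2\|\varepsilon-\varepsilon^0\|^2_{L^2}$ holds on every domain. So $\|F-(\nabla u^0,\nabla^2\phi^0)\|_{L^2(\Omega)}\to0$ as $|\Omega'|\to0$, and the data and the volume fraction converge as claimed.
\qed

\section{An attainability condition for \eqref{pair}}\label{s5}

We now turn to composites. By \eqref{primal}, a pair lies in $P_f$ if and only if, for some $\rho$,
\begin{equation}\label{sum}
M(J)+\sum_{k=1}^nM(F^k)=0\qquad\text{with }F^k\in L_1\cup L_2.
\end{equation}
The next lemma is a dual form of Terpstra's theorem \cite{Te} that rank-one convex quadratic forms on matrices with two columns are polyconvex.

\begin{lemma}\label{rankone}
If $\sum_{k=0}^nM(F^k)=0$, there is an orthogonal matrix $O$ such that each $R^k=\sum_jO_{kj}F^j$ has rank at most one.
\end{lemma}

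{\it Proof:} Let $x_r,y_r\in\R^{n+1}$ list the first and second entries in row $r$ of $F^0,\dots,F^n$. The hypothesis says that $x_r\cdot y_{r'}=x_{r'}\cdot y_r$. So the vectors $x_r+iy_r$ lie in a Lagrangian subspace of $\mathbb C^{n+1}$, that is, in $\mathcal U\R^{n+1}$ for some unitary $\mathcal U$. The matrix $\Re(e^{i\theta}\mathcal U)$ is invertible for all but finitely many $e^{i\theta}$. After multiplying every $F^k$ on the right by the same rotation, we may thus assume that the subspace is a graph $y=\Sigma x$. Being Lagrangian, it has $\Sigma$ symmetric. Choose $O$ with $O\Sigma O^T$ diagonal. Then the second column of each $R^k$ is a multiple of the first.
\qed

\medskip
It follows that quadratic translations cannot improve on $P_f$. Indeed, a quasiconvex quadratic form $\Psi$ on $\CF$ is nonnegative on rank-one matrices, so \eqref{sum} gives $\Psi(J)+\sum\Psi(F^k)=\sum\Psi(R^k)\ge0$. For every pair in $P_f$, the distribution \eqref{distribution} therefore satisfies $\av{\Psi(F)}\ge\Psi(\av F)$ for all such $\Psi$.

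\begin{lemma}\label{sequential}
If \eqref{sum} holds with all $F^k$ in the same $L_i$, then the pair lies in $W_f$ and is realized by a sequential laminate.
\end{lemma}

{\it Proof:} The laminates are those of Francfort and Murat \cite{FM}. Say $i=2$, the other case being symmetric. Apply Lemma \ref{rankone} with $F^0=J$. Keep the indices with $O_{k0}\ne0$, put $R_k=R^k/O_{k0}$ and $t_k=O_{k0}^2$, and renumber them from $1$. Then
\[
J=\sum t_kR_k,\qquad\sum t_k=1,\qquad R_k\in J+L_2.
\]
Define $\theta_k=1-f_2\sum_{j\le k}t_j$ and $G_k=\bar F_1-f_2\sum_{j\le k}t_jR_j$. Since $\bar F_1\in J+L_2$, we have $G_k\in\theta_kJ+L_2$, and so $G_{k-1}-\theta_{k-1}R_k\in L_2$. Laminating this matrix, with weight $f_2t_k/\theta_{k-1}$, with $G_{k-1}$ gives $G_k$. Starting from $G_0\in L_1$, induction shows that $G_k$ is realizable with fraction $\theta_k$. The last step gives $f_1\bar F_1+f_2\bar F_2$ with fraction $f_1$.
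\qed

\medskip
Call a nonzero $T\in\CT$ \emph{tight} at a pair in $P_f$ if $\min_\rho T(J(\rho))=0$. Applying a tight $T$ to \eqref{sum} gives a vanishing sum of nonnegative terms, so $T(J)=0$ and $T(F^k)=0$ for all $k$. Call phase $i$ \emph{regular} if $a_ib_i>0$. At most one of $a_1,a_2,b_1,b_2$ vanishes, so at least one phase is regular. If $T=E$, the $F^k$ in a regular phase are pure rotations, and Lemma \ref{sequential} applies.

Now let $T$ have the form \eqref{T}. Rotate the axes so that $z\ge0$, and use the variables
\begin{equation}\label{UV}
U=(\nabla u+AH)/K,\qquad V=U+H.
\end{equation}
The values $U_0,V_0$ belonging to $J$ are symmetric, because $\rho$ minimizes $T(J(\rho))$ and so $\tilde\omega(J)=0$. By \eqref{Q} and \eqref{CS}, every zero of $T$ in $L_i$ has $U=[0,c]$ for some $c\in\mathbb C$. With $\eta_i=-s/b_i$ and $\nu_i=z/a_i$, the equality case of \eqref{CS} gives more:
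\begin{enumerate}
\item[(i)] If $K>K_i$, then $E_i(\sigma)=0$ and $U=0$. So the zero is trivial if the phase is regular, has $V=[p,0]$ if $a_i=0$, and has $V=[0,q]$ if $b_i=0$.
\item[(ii)] If $K=K_i$ and the phase is regular, the zeros are given by $p=\nu_ic$, $q=(i\eta_i-1)c$, with $zc$ real. Equivalently $V=B_iU$, where $B_i=[i\eta_i,\nu_i]$.
\item[(iii)] If $K=K_1$ and $a_1=0$, the zeros in $L_1$ have $V=[p,i\eta_1c]$ with $p$ real.
\end{enumerate}

Suppose that both phases contribute nonzero matrices $F^k$ to \eqref{sum}, and let $U_k=[0,c_k]$ and $V_k$ be their variables. Let $i$ be a regular phase. By (i) and (ii), $K=K_i$ and $N=\sum|c_k|^2>0$. The identity \eqref{sum} persists when the rows of all the matrices are recombined by the same linear map. Since $\adj U_k=-U_k$, it gives
\begin{equation}\label{minors}
\det U_0=N,\qquad V_0\adj U_0=\sum_{k\ge1}V_kU_k=:NB,\qquad\det V_0+\sum_{k\ge1}\det V_k=0.
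\end{equation}
Hence $V_0=BU_0$, and \eqref{sum} for the rows of $V-BU$ reads
\begin{equation}\label{variance}
\sum_{k\ge1}\det(V_k-BU_k)=0.
\end{equation}
If the other phase $j$ had $K>K_j$, then (i) and (ii) would give $B=B_i$. The sum \eqref{variance} would reduce to the terms $\det V_k$ of phase $j$, which by (i) have one sign and are not all zero. So $K=K_1=K_2$. In every other case all the $F^k$ lie in one phase, and Lemma \ref{sequential} yields the following criterion.

\begin{theorem}\label{attain}
Suppose that a pair in $P_f$ gives equality in \eqref{limit}, or in \eqref{pair} for admissible parameters with $K>\min\{K_1,K_2\}$. Then it is realized by a sequential laminate.
\end{theorem}

As an example, let $\alpha_i=\beta_i=i$ for $i=1,2$, and let $\sigma_0=\operatorname{diag}(3,-1)$ and $\varepsilon_0=\frac75\sigma_0$. Up to a common factor, $\Delta\sigma=(3-5f_1)\sigma_0$ and $\Delta\varepsilon=(3-7f_1)\sigma_0$. The bounds of \cite{MN} give $0.491\ldots\le f_1\le3/5$. With $(\ell,s,z,K)=(0,0,2,5)$, inequality \eqref{pair} becomes $(2f_1-1)(9-13f_1)\ge0$, so that $1/2\le f_1\le3/5$. Both ends are attained, by Lemma \ref{sequential}. At $f_1=3/5$ we have $M(J)=0$ for a suitable $\rho$. At $f_1=1/2$ the jump $J(0)$ is a multiple of $([-1,-2],[1,-2])$, whose minors are opposite to those of $([2,1],[2,-1])\in L_1$.

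\section{Moduli for which the bounds are complete}\label{s6}

We continue with the remaining case, in which both phases contribute to \eqref{sum} and $K=K_1=K_2$. Let $\lambda_i$ be the share of phase $i$ in the sum $N$, so that $\lambda_1+\lambda_2=1$. By \eqref{minors} the symmetric matrix $U_0$ is definite, so $B=V_0U_0^{-1}$ has real eigenvalues. When the $F^k$ are of types (ii) and (iii), $B$ has the form $[i\eta,\nu]$ with $\eta=\lambda_1\eta_1+\lambda_2\eta_2$. It is then trace free, so $\det B\le0$, that is,
\begin{equation}\label{real}
|\eta|\le|\nu|.
\end{equation}

First let $-\beta_*<\ell<\alpha_1$. Both phases are regular, $0<\lambda_i<1$, and $B=\lambda_1B_1+\lambda_2B_2$. Put $x=a_1/\delta_\alpha$ and $y=\min\{b_1,b_2\}/\delta_\beta$. As $\ell$ varies, $(x,y)$ runs over the segment
\begin{equation}\label{segment}
\delta_\alpha x+\delta_\beta y=\alpha_1+\beta_*,\qquad x,y>0.
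\end{equation}
The left side of \eqref{variance} is $-N\lambda_1\lambda_2\det(B_1-B_2)$. So $|\eta_1-\eta_2|$ and $\nu_1-\nu_2$ have a common value $h$, which means that
\begin{equation}\label{zs}
z=h\delta_\alpha x(x+1),\qquad|s|=h\delta_\beta y(y+1).
\end{equation}
Here $h>0$, since $s=z=0$ would give $K_1\ne K_2$. It follows that $\nu_1=h(x+1)$ and $\nu_2=hx$, while $|\eta_i|$ is $h(y+1)$ in the phase with the smaller $\beta_i$ and $hy$ in the other. Since $K_i=b_i+|s||\eta_i|+z\nu_i$, the equation $K_1=K_2$ becomes
\begin{equation}\label{h}
h^2\big(\delta_\beta y(y+1)\pm\delta_\alpha x(x+1)\big)=\delta_\beta,
\end{equation}
where $\pm$ is the sign of $\mu_1-\mu_2$. Finally, \eqref{real} becomes
\begin{equation}\label{xy}
y\le x\quad\text{if }\mu_1>\mu_2,\qquad\qquad y\le x+\lambda_1-\lambda_2\quad\text{if }\mu_1<\mu_2.
\end{equation}

Assume for the rest of this section that $\mu_1<\mu_2$. Then \eqref{h} and \eqref{xy} require a point of \eqref{segment} with
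\begin{equation}\label{exist}
y<x+1,\qquad\delta_\beta y(y+1)>\delta_\alpha x(x+1).
\end{equation}
\emph{Such a point exists exactly when \eqref{cond} fails.} To see this, note that the first inequality says $x>x_0$, where
\[
x_0=\frac{\alpha_1+\beta_*-\delta_\beta}{\delta_\alpha+\delta_\beta},
\]
and that \eqref{cond} implies $x_0>0$. The second inequality holds for small $x$, and the difference of its two sides decreases as $x$ increases. If $x_0\le0$, then \eqref{cond} fails and any small $x$ will do. If $x_0>0$, a point exists if and only if the second inequality holds at $(x_0,x_0+1)$. This says that $(\delta_\alpha-\delta_\beta)x_0<2\delta_\beta$, which is the negation of the inequality in \eqref{cond}.

It remains to examine the two extreme values of $\ell$. If $\ell=-\beta_*$, then $s=b_2=0$ and $K_1=b_1+z^2/a_1>z^2/a_2=K_2$, so this value does not occur.

If $\ell=\alpha_1$, then $z=0$, and $K_1=K_2$ forces $s\ne0$. Phase 1 is of type (iii) and phase 2 is of type (ii), so $\lambda_2>0$. Summing over phase 1, we have $\nu=N^{-1}\sum p_kc_k$. As $\det V_0=N(\eta^2-|\nu|^2)$, the last equation in \eqref{minors} gives
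\[
N^{-1}\sum p_k^2=|\nu|^2+\lambda_1\lambda_2(\eta_1-\eta_2)^2.
\]
By Cauchy--Schwarz, $|\nu|^2\le\lambda_1N^{-1}\sum p_k^2$, and therefore $|\nu|\le\lambda_1|\eta_1-\eta_2|$. The $\eta_i$ have the same sign and $|\eta_1|<|\eta_2|$. Using \eqref{real} we obtain
\[
|\eta_1|\le|\eta|\le|\nu|\le|\eta_2|-|\eta_1|.
\]
So $b_1\ge2b_2$. As $b_2=\alpha_1+\beta_*$, this says $x_0\le0$, which \eqref{cond} excludes.

Thus both phases cannot contribute to \eqref{sum} if \eqref{cond} holds. Nor can they if $\mu_1<\mu_2$ and the tight form has $s=0$. This leads to the characterization of the pairs.

\begin{theorem}\label{complete}
If \eqref{cond} holds, then $W_f=P_f$ for every $f\in(0,1)$, and each pair is realized by layering two sequential laminates. If only $\mu_1<\mu_2$ is assumed, a pair with $\sigma_0\varepsilon_0=\varepsilon_0\sigma_0$ lies in $W_f$ if and only if it lies in $P_f$.
\end{theorem}

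{\it Proof:} Let $(\sigma_0,\varepsilon_0)\in P_f$, and consider the set of $t$ for which $(\sigma_0+\operatorname{diag}(t,0),\varepsilon_0)\in P_f$. It is closed and contains $0$. It is bounded, because \eqref{limit} with $\ell=0$ gives $\sigma\cdot\varepsilon_0\ge c|\sigma|^2$ for all $(\sigma,\varepsilon_0)\in P_f$, with a fixed $c>0$.

At the least and the greatest such $t$, the number $v$ in \eqref{minimax} is zero, since $v>0$ would persist under small changes of $t$. So each of these two pairs has a tight form. Under \eqref{cond}, the preceding analysis and Lemma \ref{sequential} show that both are realized by sequential laminates with fraction $f$. The corresponding matrices in $\CF$, taken with equal rotations, differ by a multiple of the rank-one matrix $(0,\operatorname{diag}(0,1))$. Laminating them gives $(\sigma_0,\varepsilon_0)$.

For the second assertion, choose axes in which $\sigma_0$ and $\varepsilon_0$ are diagonal. The two extreme pairs then have diagonal $\Delta\sigma$ and $\Delta\varepsilon$. If \eqref{T} is tight at one of them, so is its mirror image, which has $(-s,\bar z)$ in place of $(s,z)$. Their average lies in $\CT$ and is nonnegative at $J(\rho)$ for all $\rho$, so it is tight as well. By Lemma \ref{cone} it has the form \eqref{T}. It has $s=0$, because in \eqref{T} the minor $\omega p-\Im(d\bar q)$ has coefficient $2s$. The proof now ends as before.
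\qed

\section{Moduli for which bounds are missing}\label{s7}

When \eqref{cond} fails, equality in one of the bounds can force the fields into a space spanned by three rank-one matrices with different normals. This is the geometry of \v Sver\'ak's example \cite{Sv}, where laminates do not exhaust the possible microstructures, and M\"uller's theorem for diagonal matrices \cite{Mu} does not apply. We argue instead with heat extensions, a device familiar from the work of Petermichl and Volberg \cite{PV}. The heat flow is taken strongly anisotropic, so that one normal decouples from the other two.

Say that a sequence of periodic functions $g$ is \emph{layered along} a unit vector $n$ if its Fourier coefficients satisfy
\begin{equation}\label{layered}
\sum_{\xi\ne0}\frac{(n^\perp\cdot\xi)^2}{|\xi|^2}\,|\hat g(\xi)|^2\to0.
\end{equation}
We suppress the index of the sequence. Property \eqref{layered} is unaffected by adding constants, or terms that tend to zero in $L^2$.

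\begin{lemma}\label{rigid}
Let $X,Y,Z$ be sequences of real periodic functions, bounded in $L^r$ for every finite $r$, and layered along pairwise non-parallel vectors $n_1,n_2,n_3$ respectively. Suppose that $\psi=X+Y$ takes only two fixed values $\psi_1,\psi_2$, and that $X=\psi Z$. Then
\[
\av X\av Y(\av\psi-\psi_1)(\av\psi-\psi_2)\to0.
\]
\end{lemma}

{\it Proof:} Let $\epsilon^2$ be the sum of the three quantities \eqref{layered}, and choose $\delta\in(0,1]$ with $\delta\to0$ and $\epsilon/\delta\to0$. Take orthonormal coordinates with the second axis along $n_3$, and put $\CD=(\partial_1,\delta\partial_2)$. Extend $G=(X,Y,Z)$ to $t>0$ by solving $\partial_tG=(\partial_1^2+\delta^2\partial_2^2)G$. Write $\iint$ for $\int_0^\infty\av{\,\cdot\,}\,dt$, and $o(1)$ for functions that tend to zero in the corresponding $L^2$ norm. For a polynomial $\Phi$, differentiating $\av{\Phi(G)}$ in $t$ and integrating by parts gives
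\begin{equation}\label{heat}
\av{\Phi(G)}\big|_{t=0}-\Phi(\av G)=\iint\sum_{j,k}\Phi_{jk}(G)\,\CD G_j\cdot\CD G_k,
\end{equation}
where $\Phi_{jk}$ are the second derivatives. The Hessian of $\Phi=(1+|G|^2)^{m+1}$ is at least $(1+|G|^2)^mI$. So \eqref{heat} shows that $P(G)\CD G$ is bounded in $L^2$, uniformly along the sequence, for every polynomial $P$. In particular the integral of $P(G)\CD G$ against any $o(1)$ term tends to zero.

By Plancherel's theorem, the derivative of $G_j$ along $n_j^\perp$ has squared $L^2$ norm
\[
\sum_{\xi\ne0}\frac{(n_j^\perp\cdot\xi)^2\,|\hat G_j(\xi,0)|^2}{2(\xi_1^2+\delta^2\xi_2^2)}\le\frac{\epsilon^2}{2\delta^2}\to0.
\]
Let $k_1\ne k_2$ be the slopes of $n_1$ and $n_2$, which are finite. Then
\begin{equation}\label{derivs}
\partial_2X=k_1\partial_1X+o(1),\qquad\partial_2Y=k_2\partial_1Y+o(1),\qquad\partial_1Z=o(1).
\end{equation}
Hence $\delta\partial_2X$ and $\delta\partial_2Y$ are $o(1)$, and for every polynomial $P$,
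\begin{equation}\label{orth1}
\iint P(G)\,\CD\psi\cdot\CD Z\to0.
\end{equation}
For every polynomial $g(X,Y)$, the function $g(X,Y)(\partial_1X\partial_2Y-\partial_2X\partial_1Y)$ is the Jacobian of a periodic map, so its average is zero at each $t>0$. Inserting \eqref{derivs} and dividing by $k_2-k_1$, we get
\begin{equation}\label{orth2}
\iint g(X,Y)\,\partial_1X\,\partial_1Y\to0.
\end{equation}

Now put $\Theta=\psi Z-X$, which vanishes at $t=0$. With $\Phi=\Theta^2$, identity \eqref{heat} gives
\[
0\ge2\iint|\CD\Theta|^2+4\iint\Theta\,\CD\psi\cdot\CD Z,
\]
so $\CD\Theta=o(1)$ by \eqref{orth1}. Next take $\Phi=\Theta^2(X^2+Y^2)$. The left side of \eqref{heat} is again nonpositive. On the right, every term other than $2\Theta^2(|\CD X|^2+|\CD Y|^2)$ contains a factor $\CD\Theta$ or $\CD\psi\cdot\CD Z$, so its integral tends to zero. Thus $\Theta\,\CD X$ and $\Theta\,\CD Y$ are $o(1)$. Since $\psi$ is bounded by the maximum principle,
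\[
X\partial_1Y-Y\partial_1X=\psi\,\partial_1\Theta-\Theta\,\partial_1\psi-\psi^2\partial_1Z=o(1).
\]
Squaring this and using \eqref{orth2} with $g=XY$, we find
\begin{equation}\label{vanish}
X\partial_1Y=o(1),\qquad Y\partial_1X=o(1).
\end{equation}

Finally take $\Phi=XY(\psi-\psi_1)(\psi-\psi_2)$, a polynomial in $X$ and $Y$ that vanishes at $t=0$. Here $\Phi_{XX}$ is divisible by $Y$ and $\Phi_{YY}$ by $X$. The terms of \eqref{heat} with $\delta\partial_2$ tend to zero. Of those with $\partial_1$, the diagonal ones tend to zero by \eqref{vanish} and the mixed one by \eqref{orth2}. Therefore $\Phi(\av G)\to0$.
\qed

\begin{theorem}\label{incomplete}
If \eqref{cond} fails, then for every $f\in(0,1)$ there is a pair in $P_f$ that is not in $W_f$. Hence $W_f=P_f$ if and only if \eqref{cond} holds.
\end{theorem}

{\it Proof:} We first construct the pair. If $\mu_1>\mu_2$, take a point of \eqref{segment} with $y<x$, and any $\lambda_1\in(0,1)$. If $\mu_1<\mu_2$, take a point satisfying \eqref{exist}, and $\lambda_1<1$ close to $1$. In either case \eqref{xy} is strict, and we can arrange that
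\begin{equation}\label{generic}
\lambda_2=1-\lambda_1\ne f_1.
\end{equation}
The point $(x,y)$ fixes $\ell$. Define $h>0$ by \eqref{h}, and $z,s>0$ by \eqref{zs}. The computation in Section \ref{s6} shows that $K_1=K_2$, that $B_1-B_2=h[\pm i,1]$, and that $B=\lambda_1B_1+\lambda_2B_2=[i\eta,\nu]$ has $|\eta|<\nu$. Let $T$ be the form \eqref{T} with $K=K_1$.

Write $\eta/\nu=\sin\varphi$ with $\cos\varphi>0$, and put
\[
N_1=[1,e^{i\varphi}]=2n_1n_1^T,\qquad N_2=[1,-e^{-i\varphi}]=2n_2n_2^T.
\]
Both matrices $BN_j$ are symmetric. So $(U,V)=(N_j,BN_j)$ defines, through \eqref{UV}, a rank-one matrix $R_j=v_jn_j^T\in\CF$ for $j=1,2$. By (ii), the zeros of $T$ in $L_i$ are the real multiples of the matrix $F_i$ with $U=N_1-N_2=[0,2\cos\varphi]$ and $V=B_iU$. The difference $R_3=F_1-F_2$ has $U=0$ and $V=2h\cos\varphi\,[1,\pm i]$, so it too has rank one: $R_3=v_3n_3^T$.

The vectors $n_j$ are pairwise non-parallel, because $e^{i\varphi}$, $-e^{-i\varphi}$ and $\pm i$ are distinct. The vectors $v_j\in\R^4$ are linearly independent, because their $U$ parts are $2n_1,2n_2,0$ and $v_3\neq0$. Also
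\begin{equation}\label{Fi}
F_1=R_1-R_2+\lambda_2R_3,\qquad F_2=R_1-R_2-\lambda_1R_3.
\end{equation}
Since $M$ is quadratic and vanishes at each $R_j$,
\[
\lambda_1M(F_1)+\lambda_2M(F_2)=M(R_1-R_2)=-M(R_1+R_2).
\]
So $J=R_1+R_2$ satisfies \eqref{sum}, and the pair $(\sigma_0,\varepsilon_0)$ with this jump lies in $P_f$. Moreover $T(J)=0$, and $\tilde\omega(J)=0$ because $N_1+N_2$ is symmetric.

Suppose now that this pair is in $W_f$. Take periodic composites with fraction $f_1$ whose pairs converge to it, and let $J'$ denote their jumps. The identity $\av{T(F)}=T(\av F)$ reads
\[
f_1f_2T(J')+\sum_i\av{\chi_iT(F-\bar F_i)}=0.
\]
The quantity $T(J')-\tilde\omega(J')^2$ depends only on the pair, and tends to zero. As $T\ge0$ on $L_i$, it follows that $\tilde\omega(J')\to0$, so that $J'\to J$, and that $\av{\chi_iT(F-\bar F_i)}\to0$. Let $cF_i$ be the orthogonal projection of $F-\bar F_i$ onto $\R F_i$ in phase $i$. Then $c$ has mean zero, and by \eqref{Fi}, up to terms tending to zero in $L^2$,
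\begin{equation}\label{three}
F-\av F=(\chi_1-f_1+c)R_1+(\chi_1-f_1-c)R_2+(\chi_1-\lambda_1)c\,R_3.
\end{equation}
The left side is a periodic gradient, so its Fourier coefficient at $\xi$ annihilates $\xi^\perp$. Since the $v_j$ are independent, the three scalar coefficients in \eqref{three} are layered along $n_1,n_2,n_3$ respectively.

To obtain higher integrability, let $\Gamma$ be a Fourier multiplier whose symbol is a real quadratic form divided by $|\xi|^2$, equal to $1$ at $n_1$ and to $-1$ at $n_2$. Applying $\Gamma$ to the first two coefficients and adding, we get $\Gamma(\chi_1-f_1)-c\to0$ in $L^2$. We may therefore replace $c$ by $\Gamma(\chi_1-f_1)$. This function has mean zero, and it is bounded in $L^r$ for every finite $r$ because the periodic Riesz transforms are bounded on $L^r$ for $1<r<\infty$.

Put $\psi=\chi_1-\lambda_2$. It takes the values $\lambda_1$ and $-\lambda_2$, and $\psi(\chi_1-\lambda_1)=\lambda_1\lambda_2$. So the functions
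\[
X=\frac{\psi+c}2,\qquad Y=\frac{\psi-c}2,\qquad Z=\frac X\psi=\frac12+\frac{(\chi_1-\lambda_1)c}{2\lambda_1\lambda_2}
\]
satisfy the hypotheses of Lemma \ref{rigid}. Its conclusion is that $(f_1-\lambda_2)^2f_1f_2=0$, which contradicts \eqref{generic}.
\qed

\begin{remark}
For the one volume fraction $f_1=\lambda_2$, the jump $R_1+R_2$ is realized: the choices $c=\pm\psi$ in \eqref{three} give two simple laminates whose averages differ by a multiple of $R_3$, and these can be layered together. So when \eqref{cond} fails, the set of possible $(\Delta\sigma,\Delta\varepsilon)$ depends on the volume fraction, whereas \eqref{pair} does not. Finding $W_f$ for these moduli remains open. By Theorem \ref{attain}, equality in \eqref{pair} at a pair of $P_f$ can fail to be attained only when $K=K_1=K_2$.
\end{remark}

\end{document}
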